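\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand*\di{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Quasineutral Stability\\ for the Ionic Vlasov--Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griffin-Pickering and Iacobelli proved that the quasineutral limit of the ionic
Vlasov--Poisson system on $\T^d$, $d\le3$, persists under rough perturbations of size
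$\exp(-C\e^{-\zeta})$ in Wasserstein distance, with $\zeta=2$, $\zeta=11$ and
$\zeta\ge62$ in dimensions one, two and three. We give a short proof that is the same in
every dimension and yields $\zeta=2d$ under weaker hypotheses. As long as the perturbed
solution stays close to the reference solution, it inherits the bound on the reference
electric field. A continuity argument therefore replaces the propagation of velocity
moments, and the whole proof takes place in $W_1$.
\end{abstract}

\section{General Overview}

\subsection{The Vlasov--Poisson System for Ions and its Quasineutral Limit}

Ions in a plasma whose electrons are in thermal equilibrium are described by the system
\begin{equation}\label{eq:vpme}
(VPME)_\e:=\begin{cases}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\qquad E=-\nabla U,\\
-\e^2\Delta U+e^U=\rho_f:=\int_{\R^d}f\di v,\\
f|_{t=0}=f_0 .
\end{cases}
\end{equation}
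Here $f(t)$ is a probability measure on $\T^d\times\R^d$, where
$\T^d=(\R/\mathbb Z)^d$, the function $e^U$ is the electron density, and $\e\in(0,1]$ is
the Debye length. The \emph{quasineutral limit} is the limit $\e\to0$. It leads formally
to the kinetic isothermal Euler system (KIsE), in which $U=\log\rho_f$.

\paragraph{Previous results on the quasineutral limit.}
The limit can be justified for analytic data by the method of Grenier \cite{Grenier}, and
for Penrose stable Sobolev data by that of Han-Kwan and Rousset \cite{HKR}. Near unstable
equilibria it can be destroyed by perturbations of size $\e^N$, for any $N$: see Han-Kwan
and Hauray \cite{HKH}, and \cite[Appendix B]{GPI} for the nonlinear coupling.

\subsection{The Quasineutral Limit with Rough Initial Data}

Han-Kwan and Iacobelli \cite{IHK1} asked how small a rough perturbation must be, in
Wasserstein distance, for the limit to persist. For the electron model, exponential
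smallness suffices \cite{IHK1,Iac22}; see also \cite{IHK2} and the survey \cite{Iac26}.
For ions, the first results needed iterated exponentials \cite{IHK1,GPI-SL}, and
Griffin-Pickering and Iacobelli \cite{GPI} reached a single exponential
(Table~\ref{tab}). The purpose of this article is to simplify the proof of their theorem.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $d=1$ & $d=2$ & $d=3$ & $d\ge4$\\ \hline
Griffin-Pickering \& Iacobelli \cite{GPI} & $2$ & $11$ &
 $\max\{62,\,14+\frac{12}{k_0-3}\}$ & not treated\\ \hline
Corollary~\ref{cor:main} & $2$ & $4$ & $6$ & $2d$\\ \hline
\end{tabular}
\caption{Exponents $\zeta$ for which perturbations of size $\exp(-C\e^{-\zeta})$ are
admissible. The number $k_0>d$ is the rate of decay in velocity of the perturbed data.}
\label{tab}
\end{table}

\subsection{Main Result}

Weak solutions and the Wasserstein distance $W_1$ are defined in Section~\ref{sec:prel}.
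We say that a solution $f$ on $[0,T]$ has \emph{bounded density} if
$\rho_f\in L^1([0,T];L^\infty(\T^d))$.

\begin{hyp}\label{hyp}
Let $d\ge1$, $k_0>d$, $C_0,T>0$ and $\e\in(0,1]$. Let $f,g$ be weak solutions of
\eqref{eq:vpme} on $[0,T]$, with initial data $f_0,g_0$, such that:
\begin{enumerate}
\item[(H1)] $\int_0^T\|\rho_g(t)\|_{L^\infty}\di t\le C_0$;
\item[(H2)] if $d\ge2$, then $f_0(x,v)\le C_0(1+|v|)^{-k_0}$ and $f$ has bounded density.
\end{enumerate}
\end{hyp}

No quantitative bound on $\rho_f$ is assumed. If $d=1$, then $f$ is any measure solution.

\begin{theorem}\label{thm:main}
There is a constant $C_*$, depending only on $d,k_0,C_0$, such that under
Assumption~\ref{hyp} the condition
\begin{equation}\label{eq:small}
W_1(f_0,g_0)\le\exp(-C_*\e^{-2d})
\end{equation}
implies
\[
\sup_{t\in[0,T]}W_1(f(t),g(t))\le W_1(f_0,g_0)^{1/2}.
\]
\end{theorem}

\begin{cor}[Quasineutral limit]\label{cor:main}
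For all small $\e$, let $(f_\e,g_\e)$ satisfy Assumption~\ref{hyp} and \eqref{eq:small},
with $k_0,C_0,T$ independent of $\e$. If $\sup_{t\le T}W_1(g_\e(t),g(t))\to0$ for a
solution $g$ of KIsE, then
\[
\lim_{\e\to0}\ \sup_{t\le T}W_1(f_\e(t),g(t))=0 .
\]
\end{cor}

\begin{remark}[Comparison with \cite{GPI}]
Corollary~\ref{cor:main} contains \cite[Theorem 1.2]{GPI}. The hypotheses there imply
(H1) and (H2), and each exponent there is at least $2d$. The integral velocity moment
assumptions made there on $f_0$ and $g_0$ are not needed. We do not claim that $2d$ is
optimal.
\end{remark}

\begin{remark}[Existence of the perturbed solution]
For $d=2,3$, the theorem of \cite{GPI} is stated for the unique global bounded density
solution with $(1+|v|)^{k_0}f_0\in L^1\cap L^\infty$. This solution is constructed in
\cite{GPI-WP}, except when $d=3$ and $k_0\le6$, where its existence is a byproduct of
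\cite{GPI}. So that no part of the statement rests on \cite{GPI},
Appendix~\ref{app} treats that case, at fixed $\e$. The proof of Theorem~\ref{thm:main}
does not use the appendix. For $d\ge4$ we make no claim of existence.
\end{remark}

\paragraph{Structure of the Proof.}
The proof in \cite{GPI} is different in each dimension. For $d=2,3$ it uses Loeper's
inequality \cite{Loeper} and the kinetic Wasserstein distance of \cite{Iac22}, and then
bounds $\|\rho_f\|_{L^\infty}$ without reference to $g$. For $d=3$ this last step is the
longest. It requires a gain of integrability for $e^U$ and a propagation of moments
argument in three regimes, with every power of $\e$ tracked.

We use $g$ instead. By (H1), the field of $g$ changes velocities by $O(\e^{-2})$. Suppose
that, up to some time, the field of $f$ obeys a bound of this order with a larger
constant. Then:
\begin{enumerate}
\item[(i)] $\|\rho_f\|_{L^\infty}=O(\e^{-2d})$ if $d\ge2$ (Lemma~\ref{lem:density});
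\item[(ii)] hence $f$ stays exponentially close to $g$ (Proposition~\ref{prop:stab});
\item[(iii)] hence the field of $f$ obeys the assumed bound with half the constant
(Proposition~\ref{prop:field}).
\end{enumerate}
So the bound never fails. Steps (ii) and (iii) rest on two short lemmas, one on the
Coulomb kernel and one on the electron density. They involve $\|\rho_f\|_{L^\infty}$ only
through its power $1-1/d$, which is why measure solutions in dimension one need no
separate treatment.

Several ingredients are known. The coupling of characteristics is due to Dobrushin
\cite{Dobrushin}. Lemma~\ref{lem:kernel} adapts the classical log-Lipschitz estimate
\cite{Yudovich}, and the symmetrization in Proposition~\ref{prop:field} is the one Hauray
\cite{Hauray} used for $d=1$. Lemma~\ref{lem:electrons} is a dual form of the $L^1$
contraction principle \cite{BS}; a related one-dimensional bound appears in
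\cite[Section 3.1]{GPI}. Weighting positions by the square root of a logarithm comes from
\cite{LP,Iac22}, and related $W_1$ estimates are in \cite{HM,CISS}. Continuity arguments
that control a rough solution by a nearby regular one are familiar from mean-field limits
\cite{HJ,LP}. The standard bounds \eqref{eq:max} and Lemma~\ref{lem:density} are also
used in \cite{GPI}, and we include their proofs.

\paragraph{Outline of the Paper.}
Section~\ref{sec:prel} fixes the setting. Section~\ref{sec:field} contains the field
estimates, Section~\ref{sec:stab} the stability estimate and Section~\ref{sec:density}
the density bound. They are combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

We write $|x-y|$ for the distance on $\T^d$ and $\|\cdot\|_p$ for the $L^p(\T^d)$ norm.
In Sections~\ref{sec:prel}--\ref{sec:stab}, constants $C$ depend only on $d$. The
distance $W_1(f,g)$ is the minimum of $\EE(|X_1-X_2|+|V_1-V_2|)$ over random variables
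$(X_1,V_1)$ and $(X_2,V_2)$ with laws $f$ and $g$.

\subsection{The Coulomb Kernel}

Let $-\Delta G=\delta_0-1$ on $\T^d$ and $K=-\nabla G$, with $K(0)=0$. The function $G$
is smooth away from $0$, and near $0$ it differs from the Euclidean fundamental solution
by a smooth function. The kernel $K$ is odd, and
\begin{equation}\label{eq:K}
|K(x)|\le C|x|^{1-d},\qquad|\nabla K(x)|\le C|x|^{-d}\qquad(x\ne0).
\end{equation}
For a finite non-negative measure $\mu$ on $\T^d$, set
\[
[\mu]:=\|\mu\|_\infty^{1-1/d}\quad\text{if }d\ge2,\qquad\qquad
[\mu]:=1\quad\text{if }d=1 .
\]
Then, for every $x$,
\begin{equation}\label{eq:mass}
(|K|*\mu)(x)\le C\int|x-y|^{1-d}\di\mu(y)\le C\,[\mu]\,\mu(\T^d)^{1/d}.
\end{equation}
This is trivial for $d=1$. For $d\ge2$, splitting at $|x-y|=s$ bounds the integral by
$C\|\mu\|_\infty s+s^{1-d}\mu(\T^d)$, and we take $s^d=\mu(\T^d)/\|\mu\|_\infty$.
In particular, if $X$ has law $\mu$ and $S$ is any event, then
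\begin{equation}\label{eq:event}
\EE\big(|K(x-X)|\one_S\big)\le C\,[\mu]\,\PP(S)^{1/d}.
\end{equation}

\subsection{The Poisson--Boltzmann Equation}

Let $\rho$ be a probability measure on $\T^d$, with $\rho\in L^\infty$ if $d\ge2$. The
equation $-\e^2\Delta U+e^U=\rho$ has a unique solution $U\in H^1\cap C(\T^d)$
(\cite[Lemma 2.2]{IHK1}, \cite[Section 3]{GPI-WP}). It satisfies
\begin{equation}\label{eq:max}
\|e^U\|_1=1,\qquad\|e^U\|_\infty\le\|\rho\|_\infty .
\end{equation}
For the identity, integrate the equation. For the inequality, test it with
$\varphi=(U-\log\|\rho\|_\infty)_+$. This gives $\int(e^U-\rho)\varphi\le0$, while
$e^U>\rho$ on $\{\varphi>0\}$, so $\varphi=0$. The electric field is defined at every
point by
\begin{equation}\label{eq:E}
E=\e^{-2}K*(\rho-e^U),\qquad\text{and so}\qquad\sup|E|\le C\e^{-2}[\rho].
\end{equation}

\subsection{Weak Solutions and Characteristics}

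A \emph{weak solution} of \eqref{eq:vpme} is a narrowly continuous curve of probability
measures, of bounded density if $d\ge2$, that solves the Vlasov equation with the field
\eqref{eq:E} in the sense of distributions. In particular
$\int_0^T\sup_x|E|\di t<\infty$. Under this condition, the superposition principle
\cite[Theorem 3.2]{Ambrosio} for linear continuity equations provides a random absolutely
continuous path $(X,V)$ that has law $f(t)$ at each time $t$ and almost surely solves
\begin{equation}\label{eq:char}
\dot X=V,\qquad\dot V=E(t,X).
\end{equation}

\section{Estimates for the Electric Field}\label{sec:field}

Throughout this section we fix $A,b\ge1$ and write
\[
\omega(r):=r\big(b+\log_+(1/r)\big),\qquad\omega(0):=0 .
\]

\begin{lemma}\label{lem:kernel}
Let $X,Y$ be random points of $\T^d$ whose laws $\mu,\nu$ satisfy
$[\mu]\le bA^{1-1/d}$ and $\|\nu\|_\infty\le A$. If $|x-y|\le r$, then
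\[
\EE\Big(|K(x-X)-K(y-Y)|\,\one_{|X-Y|\le r}\Big)\le CA\,\omega(r).
\]
In particular, taking $X=Y$,
\begin{equation}\label{eq:loglip}
|K*\nu(x)-K*\nu(y)|\le CA\,\omega(|x-y|).
\end{equation}
\end{lemma}

\begin{proof}
For $r=0$ the integrand vanishes, so let $r>0$. The event $S=\{|y-Y|\le4r\}$ has
probability at most $CAr^d$. By \eqref{eq:event}, applied to each of the two kernels, it
contributes at most
\[
CbA^{1-1/d}(Ar^d)^{1/d}=CAbr .
\]
Outside $S$, if $|X-Y|\le r$, the distance from $x-X$ to $y-Y$ is at most
$2r<|y-Y|/2$. By \eqref{eq:K} and the mean value theorem, the integrand is then at most
$Cr|y-Y|^{-d}$. This contributes at most
\[
CAr\int_{\{z\in\T^d:\,|z|>4r\}}|z|^{-d}\di z\le CAr\big(1+\log_+(1/r)\big).\qedhere
\]
\end{proof}

For the rest of the section, $X,Y$ are random points of $\T^d$ with laws
$\rho_1,\rho_2$, and
\begin{equation}\label{eq:standing}
[\rho_1]\le b,\qquad\|\rho_2\|_\infty\le A,\qquad D:=\EE|X-Y| .
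\end{equation}
Let $U_i$, $E_i$ and $n_i=e^{U_i}$ be the potential, field and electron density generated
by $\rho_i$. By \eqref{eq:max}, the $n_i$ are probability densities with $[n_1]\le b$ and
$\|n_2\|_\infty\le A$.

\begin{lemma}\label{lem:electrons}
Under \eqref{eq:standing}, $\|n_1-n_2\|_1\le C\e^{-2}AbD$.
\end{lemma}

\begin{proof}
Let $w=U_1-U_2$ and $c=\int_0^1e^{\theta U_1+(1-\theta)U_2}\di\theta$. The function $c$
is continuous and positive, $2c\le n_1+n_2$ by convexity, and
\[
cw=n_1-n_2,\qquad-\e^2\Delta w+cw=\rho_1-\rho_2 .
\]
By the Lax--Milgram theorem there is $\psi\in H^1(\T^d)$ with
\[
-\e^2\Delta\psi+c\psi=c\operatorname{sgn}w .
\]
Testing with $(\pm\psi-1)_+$ shows that $|\psi|\le1$. Hence
$\e^2|\Delta\psi|\le2c\le n_1+n_2$, and by \eqref{eq:mass}
\[
|\nabla\psi|=|K*\Delta\psi|\le C\e^{-2}\big([n_1]+[n_2]\big)\le C\e^{-2}Ab .
\]
Testing the equation for $\psi$ with $w$, and the equation for $w$ with $\psi$, we obtain
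\[
\|n_1-n_2\|_1=\int cw\operatorname{sgn}w\di x=\int\psi\di(\rho_1-\rho_2)
=\EE\big(\psi(X)-\psi(Y)\big)\le\|\nabla\psi\|_\infty D .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:field}
Assume \eqref{eq:standing}.
\begin{enumerate}
\item[(i)] For every $L\ge0$,
\[
\EE|E_1(X)-E_2(Y)|\le CA\,\big(\e^{-2}L+\e^{-4}b^2\big)\,\big(D+e^{-L}\big).
\]
\item[(ii)] If $D\le\e^2b^{-d-1}$, then $\sup|E_1|\le C_d\,\e^{-2}A$, where $C_d$ depends
only on $d$.
\end{enumerate}
\end{prop}

The bound in (ii) does not contain $b$. This is what closes the continuity argument.

\begin{proof}
\emph{Part (i).} By \eqref{eq:E},
\[
\e^2\big(E_1(X)-E_2(Y)\big)=
\underbrace{K*\rho_1(X)-K*\rho_2(Y)}_{I_1}
+\underbrace{K*n_2(Y)-K*n_2(X)}_{I_2}
+\underbrace{K*(n_2-n_1)(X)}_{I_3}.
\]
Let $(X',Y')$ be an independent copy of $(X,Y)$. Then
$\EE|I_1|\le\EE|K(X-X')-K(Y-Y')|$. Since $K$ is odd, the last integrand is unchanged when
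the two pairs are exchanged. Therefore
\[
\EE|I_1|\le2\,\EE\Big(|K(X-X')-K(Y-Y')|\,\one_{|X'-Y'|\le|X-Y|}\Big)
\le CA\,\EE\,\omega(|X-Y|),
\]
by Lemma~\ref{lem:kernel} applied to $(X',Y')$, with $(x,y)=(X,Y)$ fixed and $r=|X-Y|$.
By \eqref{eq:loglip}, $\EE|I_2|$ obeys the same bound. As
$r\log(1/r)-Lr=r\log(e^{-L}/r)\le e^{-L}$, we have
\[
\EE\,\omega(|X-Y|)\le(b+L)D+e^{-L}.
\]
Finally, by Fubini's theorem, \eqref{eq:mass} and Lemma~\ref{lem:electrons},
\[
\EE|I_3|\le\big\||K|*\rho_1\big\|_\infty\|n_1-n_2\|_1\le C\e^{-2}Ab^2D .
\]
Adding these bounds and using $1\le b\le\e^{-2}b^2$ proves (i).

\emph{Part (ii).} For every $x$,
\[
\e^2E_1(x)=\e^2E_2(x)+\EE\big(K(x-X)-K(x-Y)\big)-K*(n_1-n_2)(x).
\]
We bound each term by $CA$. For the first this follows from \eqref{eq:E}.

In the second term, the event $\{|X-Y|\le1/b\}$ contributes at most
$CA\,\omega(1/b)\le2CA$, by Lemma~\ref{lem:kernel}. Its complement has probability at
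most $bD\le b^{-d}$, so by \eqref{eq:event} it contributes at most
$C(b+A)b^{-1}\le2CA$.

For the third term, let $\mu=|n_1-n_2|$. Since $\mu\le\max\{n_1,n_2\}$, we have
$[\mu]\le bA^{1-1/d}$. By Lemma~\ref{lem:electrons}, the mass of $\mu$ is at most
$CAb^{-d}$. So \eqref{eq:mass} gives $|K|*\mu\le CA$.
\end{proof}

\begin{remark}
For $d=1$, our convention $K(0)=0$ gives $E_1$, at an atom of $\rho_1$, the mean of its
one-sided limits. Any other value between these limits would do. It changes the left side
of (i) by at most $\e^{-2}\PP(X=X')$, and by the same symmetry
$\PP(X=X')\le2\,\PP(|Y-Y'|\le2|X-Y|)\le8AD$.
\end{remark}

\section{Stability}\label{sec:stab}

\begin{prop}\label{prop:stab}
Let $f,g$ be weak solutions on $[0,\tau]$ with
$\int_0^\tau\|\rho_g\|_\infty\di t\le C_0$ and $[\rho_f(t)]\le b$ for all $t\le\tau$,
where $b\ge1$. If $W_1(f_0,g_0)\le e^{-L}$ for some $L\ge0$, then
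\[
\sup_{t\le\tau}W_1(f(t),g(t))\le\exp\big(-L+C(1+C_0)\lambda\big),
\qquad\lambda:=\e^{-1}\sqrt L+\e^{-2}b .
\]
\end{prop}

\begin{proof}
Let $(X_1,V_1)$ and $(X_2,V_2)$ be random characteristics \eqref{eq:char} representing
$f$ and $g$. We couple them as follows: draw the initial points from an optimal coupling
of $f_0$ and $g_0$, then draw each path from its conditional law given its initial point.
Set $A(t)=\|\rho_g(t)\|_\infty\ge1$ and
\[
F(t):=\lambda\Big(\EE|X_1(t)-X_2(t)|+e^{-L}\Big)+\EE|V_1(t)-V_2(t)| .
\]
This function is bounded, by \eqref{eq:E}. Since $\lambda\ge1$, we have
$W_1(f(t),g(t))\le F(t)$ and $F(0)\le2\lambda e^{-L}\le e^{\lambda-L}$. Since
$\e^{-2}L+\e^{-4}b^2\le\lambda^2$, equation \eqref{eq:char} and
Proposition~\ref{prop:field}(i) give
\[
F(t)-F(0)\le\int_0^t\Big(\lambda\,\EE|V_1-V_2|+\EE|E_f(s,X_1)-E_g(s,X_2)|\Big)\di s
\le C\lambda\int_0^tA(s)F(s)\di s .
\]
By Gr\"onwall's inequality, $F(t)\le e^{\lambda-L}e^{CC_0\lambda}$.
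\end{proof}

\section{Growth Estimate on \texorpdfstring{$\|\rho\|_{L^\infty}$}{the Density}}
\label{sec:density}

\begin{lemma}\label{lem:density}
Let $d\ge2$ and let $f$ be a weak solution satisfying (H2). If $|V(t)-V(0)|\le R$ for
every solution of \eqref{eq:char}, then
$\|\rho_f(t)\|_\infty\le C_{d,k_0}C_0(1+R)^d$.
\end{lemma}

\begin{proof}
By \eqref{eq:max} and \eqref{eq:loglip} with $b=1$, the field is log-Lipschitz in $x$,
with a constant that is integrable in time. By Osgood's criterion, \eqref{eq:char}
generates a unique flow of homeomorphisms $\Phi_t$. This flow preserves Lebesgue measure,
being the uniform limit of the divergence-free flows obtained by mollifying $E$. The
superposition principle then gives $f(t)=f_0\circ\Phi_t^{-1}$. Hence $f(t,x,v)\le C_0$
for all $v$, and $f(t,x,v)\le C_0(1+|v|/2)^{-k_0}$ for $|v|\ge2R$. We integrate in $v$
and use $k_0>d$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}

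\subsection{Proof of Theorem~\ref{thm:main}}

Let $L\ge C_*\e^{-2d}$ be any real number with $W_1(f_0,g_0)\le e^{-L}$. It is enough to
prove that $W_1(f(t),g(t))\le e^{-L/2}$ on $[0,T]$.

The function $Q(t):=\int_0^t\sup_x|E_f(s,x)|\di s$ is finite and continuous, by
\eqref{eq:E}. With $C_d$ as in Proposition~\ref{prop:field}(ii), let
\[
R:=2C_dC_0\,\e^{-2},\qquad\tau:=\max\{t\in[0,T]:Q(t)\le R\}.
\]

\emph{Step 1: the density.} On $[0,\tau]$, velocities change by at most $R$. So there is
$C_1=C_1(d,k_0,C_0)\ge1$ such that
\[
[\rho_f(t)]\le b:=C_1\e^{-2(d-1)}\qquad(t\le\tau).
\]
This follows from Lemma~\ref{lem:density} if $d\ge2$, and holds by definition if $d=1$.

\emph{Step 2: the distance.} With this $b$, the parameter in Proposition~\ref{prop:stab}
is
\[
\lambda=\e^{-1}\sqrt L+C_1\e^{-2d}\le\big(C_*^{-1/2}+C_1C_*^{-1}\big)L .
\]
If $C_*$ is large enough in terms of $d,k_0,C_0$, we obtain
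\begin{equation}\label{eq:close}
W_1(f(t),g(t))\le e^{-L/2}\qquad(t\le\tau).
\end{equation}

\emph{Step 3: the field.} Enlarging $C_*$ if necessary,
\[
e^{-L/2}\le d!\,(2/L)^d\le d!\,(2/C_*)^d\,\e^{2d^2}
\le C_1^{-d-1}\e^{2d^2}=\e^2b^{-d-1}.
\]
Thus Proposition~\ref{prop:field}(ii) applies to the positions in an optimal coupling of
$f(t)$ and $g(t)$. It gives $\sup_x|E_f(t,x)|\le C_d\e^{-2}\|\rho_g(t)\|_\infty$ for
almost every $t\le\tau$. By (H1), $Q(\tau)\le R/2$. As $Q$ is continuous, this forces
$\tau=T$, so \eqref{eq:close} holds on $[0,T]$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

By Theorem~\ref{thm:main} and the triangle inequality,
\[
\sup_{t\le T}W_1(f_\e(t),g(t))\le\exp\big(-\tfrac12C_*\e^{-2d}\big)
+\sup_{t\le T}W_1(g_\e(t),g(t)),
\]
and both terms tend to zero. \qed

\appendix

\section{The Global Bounded Density Solution}\label{app}

\begin{prop}
Let $d=2,3$ and fix $\e\in(0,1]$. Let $f_0$ be a probability density with
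$(1+|v|)^{k}f_0\in L^1\cap L^\infty$ for some $k>d$. Then \eqref{eq:vpme} has a unique
global weak solution with $\rho_f\in L^\infty_{\rm loc}([0,\infty);L^\infty(\T^d))$.
\end{prop}

We start from \cite[Theorem 2.1 and Remark 2.2]{GPI-WP}: the proposition holds if $f_0$
also has a finite velocity moment of some order greater than $d(d-1)$, and the solution
then conserves the energy
\[
\frac12\int|v|^2f\di x\di v+\frac{\e^2}2\int|\nabla U|^2\di x+\int Ue^U\di x .
\]
(That paper takes $\e=1$; another fixed $\e$ changes only the constants.) This covers
$d=2$, and compactly supported data for $d=3$. To remove the support condition we use the
decomposition of Pfaffelmoser and Schaeffer \cite{Pfaffelmoser,Schaeffer}, as adapted to
the torus and to moments in \cite{BR,Pallard,CC}. The argument is short because the
dependence on $\e$ is irrelevant.

\begin{proof}
Uniqueness follows from Theorem~\ref{thm:main}. For existence, let $d=3$ and, lowering
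$k$ if necessary, $3<k<4$. Fix $T$ and write $\langle v\rangle=1+|v|$. Constants may now
depend on $\e,k,T$ and on an upper bound for
$\|\langle v\rangle^kf_0\|_{L^1\cap L^\infty}$. In Steps 1--3, $f_0$ has compact support.
For an interval $I$, let
\[
q(I):=\sup\int_I|E(t,X(t))|\di t,
\]
where the supremum is over all characteristics. Set $q_*:=q([0,T])<\infty$.

\emph{Step 1: consequences of energy conservation.}
The initial energy is bounded, by \eqref{eq:max} and \eqref{eq:E}, and $Ue^U\ge-1$. So
$\int|v|^2f(t)\le C$. Optimizing $\rho_f\le Cs^3+s^{-2}\int|v|^2f\di v$ in $s$ gives
$\|\rho_f\|_{5/3}\le C$. Normalize $G\in L^{5/2}$ to be non-negative. Since $\int U\le0$
by Jensen's inequality, $U\le\e^{-2}G*(\rho_f-e^U)\le C$. Hence
\begin{equation}\label{eq:A1}
|E(t,x)|\le C+C\int\frac{f(t,y,v)}{|x-y|^2}\di y\di v .
\end{equation}
Along a characteristic, at each time, either $|V(t)|\le2|V(0)|$ or $|V(t)|\le2q_*$. So
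$\langle V(t)\rangle^k\le2^k\langle V(0)\rangle^k+(1+2q_*)^{k-2}\langle V(t)\rangle^2$,
and
\begin{equation}\label{eq:A2}
1\le M:=\sup_{t\le T}\int\langle v\rangle^kf(t)\di x\di v\le C(1+q_*)^{k-2}.
\end{equation}

\emph{Step 2: short intervals.}
Let $P\ge1$ and let $I=[t_0,t_0+h]\subset[0,T]$ satisfy $q(I)\le P$. We claim that, for
some $C_2\ge1$,
\begin{equation}\label{eq:A3}
q(I)\le C_2\big(hP^2+(h+P^{-1})MP^{-2}\big).
\end{equation}
Fix a characteristic $(X_*,V_*)$. By \eqref{eq:A1}, we must bound the integral of
$f(t,y,v)|y-X_*(t)|^{-2}$ over $I\times\T^3\times\R^3$.

The region $\min\{|v|,|v-V_*(t)|\}\le6P$ carries spatial density at most $CP^3$, so it
contributes at most $ChP^2$ by \eqref{eq:mass}. The region
$|y-X_*(t)|\le P^2\langle v\rangle^{-k}$ contributes at most
$ChP^2\int\langle v\rangle^{-k}\di v\le ChP^2$.

Let $\Omega$ be the remaining region, and let $(X,V)$ be a characteristic that lies in
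$\Omega$ at some time $t_1\in I$. On $I$, the velocity $V$ varies by at most
$P<|V(t_1)|/6$, so $|V|\le2|V(t_0)|$. Whenever this characteristic is in $\Omega$, we
therefore have
\[
|X-X_*|\ge\ell:=P^2\big(2\langle V(t_0)\rangle\big)^{-k}.
\]
Let $u:=|V(t_1)-V_*(t_1)|>6P$. On $I$, the vector $V-V_*$ varies by at most $2P<u/3$. So
one of its coordinates keeps its sign and has modulus between $u/5$ and $2u$. The same
coordinate $s$ of $X-X_*$ passes through each point of $\T$ at most $1+2uh$ times.
Changing variables from $t$ to $s$,
\[
\int_I\frac{\one_\Omega(t,X,V)}{|X-X_*|^2}\di t
\le\frac{5(1+2uh)}{u}\int_\R\min\{\ell^{-2},s^{-2}\}\di s
\le C(h+P^{-1})P^{-2}\langle V(t_0)\rangle^k .
\]
Integrating over characteristics against $f(t_0)$ proves \eqref{eq:A3}.

\emph{Step 3: the a priori bound.}
Take $P=(2C_2M)^{1/4}$. If $q(I)=P$, then \eqref{eq:A3} gives $P\le2C_2hP^2+P/2$, so
$h\ge(4C_2P)^{-1}$. Since $E$ is bounded, $q(I)$ is continuous in the endpoints of $I$.
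We may thus cut $[0,T]$ into at most $1+4C_2PT$ intervals with $q(I)\le P$. By
\eqref{eq:A2},
\[
q_*\le CP^2\le CM^{1/2}\le C(1+q_*)^{(k-2)/2}.
\]
As $k<4$, it follows that $q_*\le C$. By Lemma~\ref{lem:density},
$\|\rho_f\|_\infty\le C$ on $[0,T]$.

\emph{Step 4: general data.}
Let $f^m$ be the solution whose datum is the normalized restriction of $f_0$ to
$\{|v|\le m\}$. These data converge to $f_0$ in $W_1$, and by Step 3 the densities
$\rho_{f^m}$ are bounded on $[0,T]$, uniformly for large $m$. By Theorem~\ref{thm:main},
$(f^m)$ is Cauchy in $W_1$, uniformly on $[0,T]$. Its limit $f$ obeys the same density
bound. Let $X^m,Y^m$ be the positions in an optimal coupling of $f^m(t)$ and $f(t)$.
Letting $m\to\infty$ and then $L\to\infty$ in Proposition~\ref{prop:field}(i) shows that
$\EE|E_{f^m}(t,X^m)-E_f(t,Y^m)|\to0$, uniformly in $t$. As the fields are uniformly
bounded, we can pass to the limit in the weak formulation. Since $T$ is arbitrary, $f$ is
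a global solution.
\end{proof}

\end{document}
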